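\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eop}{\hfill $|||$ \vspace{.1in}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\cc}{{\bf C}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\parthead}[1]{\bigskip\begin{center}{\Large \bf #1}\end{center}}
\newcommand{\sechead}[1]{\begin{center}{\large \bf #1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Dolbeault homotopy of Bogomolov-Guan manifolds}

{\scriptsize
\noindent
{\bf Abstract}---
R\'{\i}os Ortiz has asked whether Bogomolov-Guan manifolds are Dolbeault
formal. We show that the answer is no, in every even dimension $\geq 4$ and
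every deformation class. None of the manifolds constructed by Guan and
Bogomolov in these dimensions is Dolbeault formal, nor is any small
deformation of one, nor the general member of any family containing one. The
main tool is a criterion for a Massey product to survive the passage from the
de Rham algebra to its associated-graded for the Hodge filtration.
\par}

\medskip

\noindent
{\bf Introduction}---p. \pageref{intro}
\newline
{\bf Part I: Massey products and the Hodge filtration}
\newline
{\sc Conventions}---p. \pageref{conv}
\newline
{\sc Massey numbers}---p. \pageref{numbers}
\newline
{\sc Passing to the associated-graded}---p. \pageref{graded}
\newline
{\bf Part II: The main statements}
\newline
{\sc Bogomolov-Guan manifolds}---p. \pageref{bg}
\newline
{\sc The nonformality theorems}---p. \pageref{statements}
\newline
{\bf Part III: Computations}
\newline
{\sc The fixed loci}---p. \pageref{fixed}
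\newline
{\sc The direct image under the resolution}---p. \pageref{direct}
\newline
{\sc A Massey number and its Hodge levels}---p. \pageref{final}

\parthead{Introduction}
\label{intro}

A compact complex manifold has two natural differential graded algebras, the
de Rham algebra and the Dolbeault algebra. For a K\"ahler manifold the first is
formal, by Deligne-Griffiths-Morgan-Sullivan \cite{dgms}. Neisendorfer and
Taylor \cite{NT} developed the homotopy theory of the second, and showed that
in the K\"ahler case it is formal too. The two properties are of a different
nature. De Rham formality is topological, whereas Dolbeault formality depends
on the complex structure and is neither open nor closed under deformation
\cite{TT} \cite{ST}.

A good place to test such properties is the series of simply connected
non-K\"ahler holomorphic symplectic manifolds found by Guan \cite{Guan} and
reinterpreted by Bogomolov \cite{Bog}. These resemble hyperk\"ahler manifolds
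in several ways: Kurnosov and Verbitsky \cite{KV} obtained a local Torelli
theorem and a Fujiki relation for them. R\'{\i}os Ortiz \cite{RO} recently
proved that their de Rham algebras are not formal. He found a nonzero Massey
product, of the kind introduced in \cite{FM} \cite{CFM}, on a finite quotient
$Y$ of a nilmanifold, and transferred nonformality by the domination theorem of
\cite{MSZ}. He then asked (\cite{RO}, Question 1) whether Bogomolov-Guan
manifolds are Dolbeault formal.

We answer this question in the negative. If $Q$ is any of the manifolds of
dimension $2n\geq 4$ produced by the Guan-Bogomolov construction, then the
Dolbeault algebra of $Q$ is not formal, even after forgetting the bigrading.
The same holds on a dense open set, containing $Q$, in any family through $Q$
over a connected manifold (Theorem \ref{main}). This comes from a statement
(Theorem \ref{general}) about arbitrary holomorphic symplectic manifolds of the
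homotopy type of $Q$, subject to two conditions on their Hodge numbers in
degrees $2$ and $3$.

There are two difficulties. The first is that once we deform $Q$, the map to
$Y$ is only continuous, so it can't be used to pull back Dolbeault classes.
The second is that $H^3(Q)$ is nonzero, although $H^3(Y)$ vanishes, so a
Massey product coming from $Y$ may acquire indeterminacy.

Our approach is to regard the Dolbeault algebra as the degeneration of the de
Rham algebra defined by the Hodge filtration. A Massey product can very well
vanish in such a degeneration. Suppose, however, that it is detected by
integration against a complementary class, and that the Hodge levels of all the
ingredients add up to exactly the dimension of the manifold. Then the integral
has weight zero for the rescaling which produces the associated-graded, and it
keeps its value in the limit. A topological number thus becomes an invariant of
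the Dolbeault algebra, for all complex structures in which the levels add up
correctly. This is the subject of Part I.

The theorems are stated in Part II and proved in Part III. The underlying de
Rham product on $Y$, and its nonvanishing, are due to R\'{\i}os Ortiz. We have
to show that $H^3(Q)$ doesn't affect the integral, and that the classes can be
adapted to the Hodge filtration as the complex structure moves. We also need
some control of the Hodge numbers of $Q$. For this we use the decomposition
theorem, in the way that G\"ottsche and Soergel \cite{GS} did for Hilbert
schemes.

One limitation should be mentioned. In \cite{RO} any complex manifold
deformation equivalent to $Q$ is called a Bogomolov-Guan manifold. We don't
decide whether a large deformation can have special members at which the Hodge
numbers jump or the symplectic form degenerates, and we make no claim about
members which fail the hypotheses of Theorem \ref{general}.

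\parthead{Part I: Massey products and the Hodge filtration}

\sechead{Conventions}
\label{conv}

A {\em cdga} is a nonnegatively graded commutative differential algebra over
$\cc$ with $H^0=\cc$. It is {\em formal} if a chain of quasiisomorphisms joins
it to its cohomology. We use the following {\em lifting property}
(\cite{FHT}, \S 12). If $\Ss$ is a Sullivan algebra and $A$, $B$ are joined by
a chain of quasiisomorphisms, then any morphism $\Ss\to A$ gives a morphism
$\Ss\to B$ inducing the same map on cohomology.

Let $X$ be a compact connected complex manifold of dimension $N$. Write
$A(X)=\bigoplus A^{p,q}$ for its smooth complex forms, and
$F^p=\bigoplus_{p'\geq p}A^{p',\ast}$ for the Hodge filtration. A de Rham class
is {\em in $F^p$} if it has a closed representative in $F^p$. If $\varphi$ is a
form considered as an element of $F^p$, its {\em leading term} $\varphi^0$ is
its component in $A^{p,\ast}$, which may be zero. Taking leading terms is
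multiplicative and turns $d$ into $\db$.

The {\em Dolbeault algebra} is $(A(X),\db)$. One says that $X$ is {\em
Dolbeault formal} if this algebra is formal through quasiisomorphisms
preserving the bigrading. We shall always prove the stronger statement that it
is not formal as a cdga graded by total degree. Holomorphic symplectic forms
are closed by definition.

\sechead{Massey numbers}
\label{numbers}

Let $(A,d)$ be a cdga with a linear form $\int:A^{2N}\to\cc$ vanishing on exact
elements. The de Rham and Dolbeault algebras of $X$ are both of this kind. A
{\em Massey datum} is a collection of classes
$$
([e];\,[k_1],[k_2],[k_3];\,[\Theta]),\qquad
[e],[k_i]\in H^2(A),\quad [\Theta]\in H^{2N-8}(A),
$$
such that $[e][k_i]=0$. A {\em defining system} consists of closed
representatives $e,k_i$ and elements $\xi_i\in A^3$ with $d\xi_i=ek_i$. It
gives a closed element
$$
\Phi=k_1\xi_2\xi_3+k_2\xi_3\xi_1+k_3\xi_1\xi_2 .
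$$
The classes $[\Phi]$ make up the Massey product of \cite{FM} \cite{CFM}. We say
that the datum {\em has Massey number $\mu$} if $\int\Phi\Theta=\mu$ for every
defining system.

A defining system can be viewed as a morphism to $A$ from the Sullivan algebra
$$
\Ss=\Lambda(e,k_1,k_2,k_3,\xi_1,\xi_2,\xi_3),\qquad d\xi_i=ek_i .
$$
The next two lemmas are in substance contained in \cite{CFM}.

\begin{lemma}
\label{indet}
Fix one defining system. The datum has a Massey number if and only if the
following hold for all $i,j$ and all closed $h,h'\in A^3$:
$$
{\bf M1}:\ \int h\,(k_i\xi_j-k_j\xi_i)\,\Theta=0,\qquad\qquad
{\bf M2}:\ \int k_i\,h\,h'\,\Theta=0 .
$$
\end{lemma}
{\em Proof:}
Replacing $e$ by $e+d\epsilon$ and each $\xi_i$ by $\xi_i+\epsilon k_i$ leaves
$\Phi$ unchanged. Replacing $k_1$ by $k_1+d\epsilon$ and $\xi_1$ by
$\xi_1+e\epsilon$ adds $d(\epsilon\xi_2\xi_3)$ to $\Phi$, and similarly for
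$k_2,k_3$. So we may keep the representatives $e,k_i$ fixed. The remaining
freedom is to add closed elements $h_i$ to the $\xi_i$. This adds to $\Phi$ the
sum over cyclic permutations of
$$
h_1(k_3\xi_2-k_2\xi_3)+k_1h_2h_3 .
$$
Hence the conditions are sufficient. Taking first one and then two of the $h_i$
to be nonzero shows that they are necessary.
\eop

\begin{lemma}
\label{formal}
If some Massey datum of $A$ has a nonzero Massey number, then $A$ is not formal.
\end{lemma}
{\em Proof:}
Suppose $A$ is formal. We may assume that the chain joining it to $H(A)$
induces the identity on cohomology. Map $\Ss$ to $H(A)$ by sending $e,k_i$ to
the given classes and the $\xi_i$ to zero. The lifting property gives a
defining system in $A$ for which $\Phi$ is exact.
\eop

\sechead{Passing to the associated-graded}
\label{graded}

We consider the following condition on $X$:
$$
{\bf D3}(X):\qquad \sum_{p+q=3}h^{p,q}(X)=b_3(X).
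$$

\begin{lemma}
\label{strict}
Assume ${\bf D3}(X)$. Then:
\newline
(1) every $\db$-closed form of type $(p,3-p)$ is the leading term of a
$d$-closed form in $F^p$;
\newline
(2) every exact $4$-form in $F^p$ has a primitive in $F^p$.
\end{lemma}
{\em Proof:}
By hypothesis, the differentials $d_r$ ($r\geq 1$) of the Fr\"olicher spectral
sequence leaving total degree $3$ all vanish. So a $\db$-closed $(p,3-p)$-form
can be written $\varphi^0+\db\epsilon$, with $\varphi\in F^p$ closed and
$\epsilon\in A^{p,2-p}$. It is the leading term of $\varphi+d\epsilon$, which
gives (1).

For (2), suppose $d\xi\in F^p$ with $\xi\in F^j$ and $j<p$. The leading term of
$\xi$ is $\db$-closed. By (1) we can subtract a closed form so as to get
$\xi\in F^{j+1}$. Now repeat.
\eop

\begin{proposition}
\label{transfer}
Assume ${\bf D3}(X)$. Suppose given a Massey datum in the de Rham algebra of
$X$, with Massey number $\mu$. Suppose that $[e]\in F^s$, $[k_i]\in F^{s_i}$
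and $[\Theta]\in F^{s'}$, where the levels satisfy
$$
{\bf Bal}:\qquad 2s+s_1+s_2+s_3+s'=N .
$$
Then the Dolbeault algebra of $X$ has a Massey datum with Massey number $\mu$.
\end{proposition}
{\em Proof:}
Start with a remark $(\ast)$. Let $\varphi_j\in F^{p_j}$ be forms whose degrees
add up to $2N$. If $\sum p_j=N$ then $\prod\varphi_j^0=\prod\varphi_j$, because
$F^{N+1}=0$. If $\sum p_j\neq N$ then $\prod\varphi_j^0=0$, because a form of
top degree has type $(N,N)$.

Choose closed representatives $e,k_i,\Theta$ at the indicated levels. By Lemma
\ref{strict}(2) we can choose $\xi_i\in F^{s+s_i}$ with $d\xi_i=ek_i$. The
leading terms $e^0,k_i^0,\Theta^0$ are $\db$-closed, and
$\db\xi_i^0=e^0k_i^0$. We thus have a Massey datum and a defining system in the
Dolbeault algebra. The form $\Phi$ lies in $F^{2s+s_1+s_2+s_3}$, and its
leading term $\Phi^0$ is the form attached to this new system. By ${\bf Bal}$
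and $(\ast)$,
$$
\int_X\Phi^0\Theta^0=\int_X\Phi\Theta=\mu .
$$

It remains to check ${\bf M1}$ and ${\bf M2}$ in the Dolbeault algebra. The
components of a $\db$-closed form are $\db$-closed, so we may assume that
$h,h'$ are each of pure type. By Lemma \ref{strict}(1) they are leading terms
of $d$-closed forms. By $(\ast)$, each integral to be considered is either zero
for reasons of type, or equal to the corresponding de Rham integral. The latter
vanishes by Lemma \ref{indet}.
\eop

\parthead{Part II: The main statements}

\sechead{Bogomolov-Guan manifolds}
\label{bg}

Fix $n\geq 2$ and put $m=n+1$. Let $G$ be the symmetric group on $m$ letters,
and $V\subset\cc^m$ the subspace of vectors whose coordinates sum to zero. The
construction of Guan and Bogomolov depends on a nonzero integer $t$. It gives a
compact holomorphic symplectic manifold $Q=Q_{n,t}$ of dimension $2n$. We need
the following facts about it, all of which are in \cite{RO}.

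\medskip
\noindent
${\bf BG1}$\, There is a compact complex nilmanifold $M=M_{n,t}$ of dimension
$2n$ with a holomorphic action of $G$. It carries $(1,0)$-forms $x_i,y_i$
($1\leq i\leq m$), each family being permuted by $G$. They span the
$(1,0)$-cotangent space at every point, subject only to the relations
$\sum x_i=\sum y_i=0$, and they satisfy
$$
dx_i=0,\qquad dy_i=\sum_j x_j\overline{x}_j-m\,x_i\overline{x}_i .
$$

\noindent
${\bf BG2}$\, Put $Y=M/G$. There is a bimeromorphic holomorphic map
$f:Q\to Y$ which is projective and semismall.

\medskip

Put $w_i=\overline{x}_i$, $u_i=y_i+\overline{y}_i$,
$v_i=(y_i-\overline{y}_i)/2$ and $b=\sum x_iw_i$. Then
\begin{equation}
\label{structure}
dx_i=dw_i=du_i=0,\qquad dv_i=b-m\,x_iw_i .
\end{equation}
Let $E\subset A(M)$ be the exterior algebra generated by these forms.

\medskip
\noindent
${\bf BG3}$\, The cdga $(E^G,d)$ is a model of $Y$ over $\cc$. The space $Y$ is
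an oriented rational homology manifold, and $H^3(Y,\cc)=0$.

\medskip

By Poincar\'e duality it follows that $H^{4n-3}(Y,\cc)=0$.

\sechead{The nonformality theorems}
\label{statements}

Our first statement doesn't require any holomorphic relation between $X$ and
$Q$.

\begin{theorem}
\label{general}
Let $X$ be a compact holomorphic symplectic manifold homotopy equivalent to
$Q_{n,t}$, with $n\geq 2$. Suppose that $h^{0,2}(X)=1$ and that ${\bf D3}(X)$
holds. Then the Dolbeault algebra of $X$ is not formal.
\end{theorem}

The second shows that $Q$ satisfies the hypotheses.

\begin{theorem}
\label{degen}
The Fr\"olicher spectral sequence of $Q=Q_{n,t}$ degenerates at $E_1$, and
$h^{2,0}(Q)=h^{0,2}(Q)=1$.
\end{theorem}

Both will be proved in Part III. Together they answer the question.

\begin{theorem}
\label{main}
For every $n\geq 2$ and $t\neq 0$, the manifold $Q_{n,t}$ is not Dolbeault
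formal. Furthermore, let $\{X_s\}_{s\in B}$ be a smooth proper holomorphic
family over a connected complex manifold, with $X_0=Q_{n,t}$. Then there is a
dense open subset of $B$, containing $0$, over which no fiber is Dolbeault
formal.
\end{theorem}
{\em Proof:}
Let $B_1$ be the set of $s$ such that $h^{p,q}(X_s)\leq h^{p,q}(Q)$ for all
$p,q$. By semicontinuity its complement is a proper closed analytic subset, so
$B_1$ is open, dense and connected. For $s\in B_1$, Theorem \ref{degen} gives
$$
b_k(X_s)\leq\sum_{p+q=k}h^{p,q}(X_s)\leq\sum_{p+q=k}h^{p,q}(Q)=b_k(Q)=b_k(X_s).
$$
So the Hodge numbers are constant on $B_1$ and the spectral sequences
degenerate there. In particular $h^{0,2}(X_s)=1$ and ${\bf D3}(X_s)$ holds.

By Grauert's theorem the spaces $H^0(X_s,\Omega^2)$ form a line bundle on
$B_1$. Its elements are closed forms, by degeneration. The points of the total
space at which a local generator is degenerate form a closed analytic subset.
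By properness its image is a closed analytic subset of $B_1$, and this doesn't
contain $0$. On the complement, Theorem \ref{general} applies.
\eop

{\em Remark:} For $n=1$ the construction gives a K3 surface, which is Dolbeault
formal. So the restriction $n\geq 2$ is necessary.

\parthead{Part III: Computations}

\sechead{The fixed loci}
\label{fixed}

The forms $x_i,y_i$ identify each holomorphic tangent space of $M$ with
$V\oplus V$, compatibly with $G$. If $H\subset G$ is a subgroup, then $M^H$ is
a complex submanifold whose tangent spaces are all identified with
$V^H\oplus V^H$. In particular it has even dimension. Call a {\em sector} any
connected finite \'etale cover $Z$ of a component of some $M^H$. It comes with
a finite map $\nu:Z\to Y$. Let $E_Z\subset A(Z)$ be the image of $E$. Note that
$M$ itself is a sector.

\begin{lemma}
\label{sector}
Let $Z$ be a sector.
\newline
(1) The algebra $E_Z$ computes both the de Rham and the Dolbeault cohomology of
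$Z$.
\newline
(2) The Fr\"olicher spectral sequence of $Z$ degenerates at $E_1$.
\newline
(3) If $\dim Z=2n-2$, then $H^1(Z,\cc)$ is spanned by the classes of the
$x_i,w_i,u_i$.
\end{lemma}
{\em Proof:}
Choose a set $I$ of indices such that the corresponding coordinates form a
basis of the dual of $V^H$. The $x_i,y_i$ with $i\in I$ are a global frame of
$(1,0)$-forms on $Z$. The $x_i$ are closed, and the $dy_i$ are constant linear
combinations of the $x_j\overline{x}_k$. Since $Z$ is compact, the dual real
vector fields integrate to a transitive action of a nilpotent Lie group with
discrete stabilizer. Thus $Z$ is a nilmanifold and $E_Z$ is its algebra of
invariant forms.

Invariant forms compute de Rham cohomology by Nomizu \cite{Nom}. They also
compute Dolbeault cohomology when the complex structure is {\em abelian}, that
is, when $d$ sends invariant $(1,0)$-forms to $(1,1)$-forms \cite{CF}
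\cite{CFGU} \cite{Rol}. This is the case here, which proves (1).

Consider the algebra automorphism of $E_Z$ which, for $i\in I$, fixes
$x_i,\overline{x}_i,y_i$ and sends $\overline{y}_i$ to $u_i$. We have
$\db y_i=dy_i$ and $\db\,\overline{y}_i=0=du_i$, while $x_i,\overline{x}_i$ are
closed for both differentials. So this automorphism is an isomorphism
$(E_Z,\db)\cong(E_Z,d)$. By (1) the two cohomologies of $Z$ have the same
dimension, which is (2).

In case (3), $V^H$ is a hyperplane of $V$, so $H$ has $m-1$ orbits. We may
assume that $H$ is generated by the transposition $(1\,2)$. A linear
combination of the $v_i$ on $Z$ can be written $\sum\lambda_iv_i$ with
$\lambda\in V^H$. By (\ref{structure}) its differential is
$-m\sum\lambda_ix_iw_i$. Suppose this vanishes. Then for every $z\in V^H$ the
$H$-invariant vector $(\lambda_iz_i)_i$ is orthogonal to $V^H$, so all of its
coordinates are equal.

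If $m\geq 4$ there are at least three orbits. Given $i$, we can then find
$z\in V^H$ with $z_i\neq 0$ and with some other coordinate zero, whence
$\lambda_i=0$. If $m=3$, take $z=(1,1,-2)$. Then $\lambda$ is a multiple of
$z$, and $(\lambda_iz_i)_i$ is the same multiple of $(1,1,4)$, so again
$\lambda=0$. Together with (1) this proves (3).
\eop

\sechead{The direct image under the resolution}
\label{direct}

Stratify $Y$ by the connected components of the loci where the stabilizer has a
given conjugacy class. The following argument is well known for symplectic
resolutions, see Kaledin \cite{Kal}.

\begin{lemma}
\label{trivial}
Holomorphic $2$-forms on $Q$ inject into the $G$-invariant holomorphic
$2$-forms on $M$. The map $f$ is locally trivial over each stratum.
\end{lemma}
{\em Proof:}
Since $Y$ is normal, there is a closed analytic subset of codimension $\geq 2$
outside of which $f$ is an isomorphism and $M\to Y$ is \'etale. Hartogs'
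theorem gives the first statement. The symplectic form of $Q$ corresponds in
this way to a closed form on $M$ which is nondegenerate in codimension one,
hence everywhere.

A holomorphic function on an open subset of $Y$ therefore has Hamiltonian
vector fields on the preimages in $Q$ and in $M$, and they agree over a dense
open set. Both maps to $Y$ are proper. So, near a given point of $Y$ and for
small time, the two flows are defined and cover the same flow on $Y$. At a
point of $M$ with stabilizer $H$, the differentials of $H$-invariant germs fill
out the $H$-invariant cotangent vectors. Their Hamiltonian fields thus span the
tangent space to $M^H$. Composing the flows of functions which give a basis of
this space trivializes $f$ locally over the stratum.
\eop

We use the following results of Saito \cite{Sa1} \cite{Sa2}, valid for
projective morphisms of complex analytic spaces. The direct image of a
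polarizable Hodge module is strict, and its perverse cohomology objects are
polarizable Hodge modules. A polarizable Hodge module is a direct sum of ones
with strict support, and each of these is the intersection complex of the
variation of Hodge structure obtained by generic restriction to its support.
Finally, the filtered de Rham complex commutes with proper direct image.

Put $P={\bf R}f_\ast\qq_Q[2n]$. It is perverse since $f$ is semismall, so it
underlies a polarizable Hodge module.

\begin{proposition}
\label{decomp}
There is a decomposition of Hodge modules $P=\bigoplus_{c\geq 0}P_c$ with the
following properties. We have $P_0=\qq_Y[2n]$. For each $c$, the module $P_c$
is a direct summand of $\nu_\ast\qq_{Z_c}[2n-2c](-c)$, where $Z_c$ is a finite
disjoint union of sectors of dimension $2n-2c$.
\end{proposition}
{\em Proof:}
Let $S$ be a stratum of codimension $2c$. The fibers of $f$ over $S$ are
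projective of dimension $\leq c$. By Lemma \ref{trivial},
$\Ll_S=R^{2c}f_\ast\qq|_S$ is a local system. Its stalks have a basis indexed
by the $c$-dimensional components of the fiber, so it has finite monodromy and
Hodge type $(c,c)$. For a semismall map, the decomposition by strict support
takes the form
$$
P=\bigoplus_S IC(\overline{S},\Ll_S),
$$
see \cite{GS} \cite{dCM}. Let $P_c$ be the sum over the strata of codimension
$2c$. As $Y$ is a rational homology manifold, $P_0=\qq_Y[2n]$.

The stratum $S$ has a finite \'etale cover $W^\circ$, where $W$ is a component
of some $M^H$ and $W^\circ\subset W$ is the dense open subset with stabilizer
exactly $H$. All fixed loci have even dimension, so $W-W^\circ$ has codimension
$\geq 2$ and $\pi_1(W^\circ)=\pi_1(W)$. There is therefore a sector $Z\to W$
such that $\Ll_S$ becomes trivial on the preimage $Z^\circ$ of $W^\circ$. Then
$\Ll_S$ is a direct summand of a sum of copies of the direct image of
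$\qq_{Z^\circ}(-c)$. Since $Z$ is smooth and $\nu$ is finite, the intersection
complex of this direct image is $\nu_\ast\qq_Z[2n-2c](-c)$.
\eop

{\em Proof of Theorem \ref{degen}:}
Apply the filtered de Rham functor and global sections to Proposition
\ref{decomp}. We find that $({\bf R}\Gamma(Q,\Omega_Q^\cdot),F)$ is a direct
summand, in the filtered derived category, of a finite sum of shifts and twists
of complexes $({\bf R}\Gamma(Z,\Omega_Z^\cdot),F)$ with $Z$ a sector. The
spectral sequences of the latter degenerate by Lemma \ref{sector}(2), hence so
does that of $Q$.

The representation $V$ is irreducible and carries an invariant symmetric form,
so $(\Lambda^2(V\oplus V))^G$ has dimension one. By Lemma \ref{sector}(1), the
spaces $H^{2,0}(M)^G$ and $H^{0,2}(M)^G$ have dimension at most one. The first
contains $H^{2,0}(Q)$ by Lemma \ref{trivial}. The second equals
$H^2(Y,\Oo)=H^{0,2}(Q)$, because quotient singularities are rational. Finally,
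if $\sigma$ is the symplectic form then
$\int_Q\sigma^n\overline{\sigma}^n\neq 0$, so $\sigma$ and $\overline{\sigma}$
have nonzero Dolbeault classes.
\eop

The same decomposition controls products of classes of degree $3$.

\begin{corollary}
\label{hh}
Let $\eta\in E^G$ be closed of degree $4n-6$, and suppose that it is a sum of
monomials each containing at most $n-2$ factors $v_i$. Then
$\int_Q h\,h'\,f^\ast[\eta]=0$ for all $h,h'\in H^3(Q,\cc)$.
\end{corollary}
{\em Proof:}
We use complex coefficients and omit the twists. The contribution of $P_c$ to
$H^3(Q)={\bf H}^{3-2n}(Y,P)$ is a summand of $H^{3-2c}(Z_c)$, so it vanishes
for $c\geq 2$. For $c=0$ it is $H^3(Y)=0$. Put $P'=\nu_\ast\cc_{Z_1}[2n-2]$.
The projection onto $P_1$ gives a morphism $\pi:P'\to P$, which induces a
surjection $H^1(Z_1)\to H^3(Q)$. Write $h=\pi(\phi)$ and $h'=\pi(\phi')$.

Let $D$ denote Verdier duality on $Y$. The Poincar\'e pairings of $Q$ and $Z_1$
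come from isomorphisms $P\cong DP$ and $P'\cong DP'$. Consider the composite
$$
P'\stackrel{\pi}{\longrightarrow}P\cong DP
\stackrel{D\pi}{\longrightarrow}DP'\cong P' .
$$
It sends $\phi'$ to some class $\phi''\in H^1(Z_1)$. The map induced by $\pi$
is linear over $H^\ast(Y)$, so
$$
\int_Q h\,h'\,f^\ast[\eta]=\pm\int_{Z_1}\phi\,\phi''\,\eta .
$$
By Lemma \ref{sector}(3), on each component of $Z_1$ the classes $\phi,\phi''$
are represented by combinations of the $x_i,w_i,u_i$. But a nonzero monomial of
top degree on that component has $n-1$ factors $v_i$. The integrand is
therefore zero.
\eop

\sechead{A Massey number and its Hodge levels}
\label{final}

Following \cite{RO}, we consider along with $b$ the elements of $E^G$
$$
a=\sum x_iu_i,\qquad c=\sum w_iu_i,\qquad q=\sum w_iv_i,
$$
$$
\alpha=\sum x_iu_iv_i,\qquad \beta=\sum x_iw_iv_i,\qquad
\gamma=\sum w_iu_iv_i .
$$
By (\ref{structure}), the forms $a,b,c,q$ are closed, and
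$$
d\alpha=ba,\qquad d\beta=b^2,\qquad d\gamma=bc .
$$
This is a defining system with $e=b$ and $(k_1,k_2,k_3)=(a,b,c)$. Its
associated form is $\Phi=a\beta\gamma+b\gamma\alpha+c\alpha\beta$. For
$\lambda\in\cc$ put
$$
\Theta_\lambda=a^{n-2}(q+\lambda c)^{n-2}.
$$
The case $\lambda=0$ of the next lemma is the main calculation of \cite{RO}. We
include a short version of it.

\begin{lemma}
\label{top}
For every $\lambda$, the product $\Phi\,\Theta_\lambda$ is a nonzero element of
top degree in $E$. Its class in $H^{4n}(Y,\cc)$ is nonzero.
\end{lemma}
{\em Proof:}
The form $\Phi$ has degree two in each of the four families $x,w,u,v$. So
$\Phi a^{n-2}$ has degree $n$ in $u$ and is annihilated by $c$. We may thus
take $\lambda=0$.

For $\varphi\in E$, define the number $\langle\varphi\rangle$ by writing the
top-degree part of $\varphi\exp(a+q)$ as
$\langle\varphi\rangle\,a^nq^n/n!^2$. We have to show that
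$\langle\Phi\rangle\neq 0$. Let $p_{ij}=\delta_{ij}-1/m$ be the matrix of the
orthogonal projection onto $V$. Using orthonormal coordinates on $V$ one gets
$$
\Big\langle\prod_r(x_{i_r}u_{j_r})\prod_s(w_{k_s}v_{l_s})\Big\rangle
=\det(p_{i_rj_{r'}})\,\det(p_{k_sl_{s'}}).
$$
The matrix $p$ is symmetric and idempotent, its diagonal is constant, and its
rows sum to zero. Put $\kappa=\sum p_{ij}^3=n(n-1)/(n+1)$. We have
\begin{align*}
\beta\gamma&=-\sum(x_iu_j)(w_iv_i)(w_jv_j),\\
b\gamma\alpha&=\sum(x_iu_i)(x_ku_j)(w_jv_j)(w_kv_i),\\
c\alpha\beta&=\sum(x_iu_i)(x_ju_k)(w_jv_j)(w_kv_i).
\end{align*}
Hence $\langle\beta\gamma\rangle=-\sum p_{ij}(p_{ii}p_{jj}-p_{ij}^2)=\kappa$,
and so $\langle a\beta\gamma\rangle=(n-1)\kappa$. Also
$$
\langle b\gamma\alpha\rangle=\langle c\alpha\beta\rangle
=\sum(p_{ii}p_{jk}-p_{ik}p_{ij})(p_{jj}p_{ik}-p_{ij}p_{jk})=\kappa,
$$
since the three terms containing a diagonal entry each sum to zero. Altogether
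$\langle\Phi\rangle=(n+1)\kappa=n(n-1)\neq 0$. A nonzero invariant form of top
degree has nonzero integral over $M$, which gives the last statement.
\eop

We will need to move this system around. For $g\in SL_2(\cc)$, the substitution
$$
(x_i,w_i)\mapsto(g_{11}x_i+g_{12}w_i,\ g_{21}x_i+g_{22}w_i),
$$
with $u_i,v_i$ fixed, preserves each $x_iw_i$. It is therefore an automorphism
of $(E,d)$. It commutes with $G$, fixes $b$, and preserves the number of
factors $v_i$. Denote its effect by a superscript $g$.

Now let $X$ be a compact complex manifold with a homotopy equivalence $X\to Q$.
Composing with $f$ gives a continuous map $X\to Y$ of degree $\pm 1$. For a
closed element $\varphi\in E^G$, write $[\varphi]$ also for the pullback of its
class to $X$.

\begin{proposition}
\label{derham}
For every $g\in SL_2(\cc)$ and $\lambda\in\cc$, the datum
$$
([b];\,[a^g],[b],[c^g];\,[\Theta_\lambda^g])
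$$
has a nonzero Massey number in the de Rham algebra of $X$.
\end{proposition}
{\em Proof:}
The transform by $g$ of our defining system is a morphism $\Ss\to E^G$. By
${\bf BG3}$ and the lifting property it gives a morphism $\Ss\to A(X)$, whose
effect on cohomology is the composite $H(\Ss)\to H(Y)\to H(X)$. We use this
defining system on $X$. The integral $\int_X\Phi\Theta$ is nonzero by Lemma
\ref{top}.

The classes of $(k_i\xi_j-k_j\xi_i)\Theta$ are pulled back from
$H^{4n-3}(Y)=0$, which gives ${\bf M1}$. The classes of $k_i\Theta$ are pulled
back from closed elements of $E^G$ with at most $n-2$ factors $v_i$. So
Corollary \ref{hh} gives ${\bf M2}$, and Lemma \ref{indet} applies.
\eop

\begin{center}
{\bf Conclusion: the proof of Theorem \ref{general}}
\end{center}

Let $X$ be as in the theorem, so that $N=2n$, and let $\sigma$ be its
symplectic form. Taking components of type $(0,\ast)$ gives a ring homomorphism
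$$
\ell:H^\ast(X,\cc)\to H^{0,\ast}(X),
$$
whose kernel consists of the classes in $F^1$. Since
$\int_X\sigma^n\overline{\sigma}^n\neq 0$ and $n\geq 2$, the Dolbeault class of
$\overline{\sigma}$ has nonzero square. It spans $H^{0,2}(X)$ by hypothesis. On
the other hand $[b]^2=0$. It follows that $\ell[b]=0$, in other words
$[b]\in F^1$.

We claim that $g$ and $\lambda$ can be chosen so that
$$
[a^g]\in F^1,\qquad [q^g+\lambda c^g]\in F^1 .
$$
Note that $a^g=g_{11}a+g_{12}c$ and $c^g=g_{21}a+g_{22}c$, and recall that
$\ell$ has one-dimensional target in degree $2$. There are two cases.
\newline
---Suppose $\ell[a]$ and $\ell[c]$ are not both zero. Choose the first row of
$g$ so that $\ell[a^g]=0$. Then $\ell[c^g]\neq 0$, and we can solve for
$\lambda$.
\newline
---Suppose they are both zero. Then $\ell[a^g]=0$ for every $g$. The form $q^g$
depends linearly on the second row of $g$, so we can choose that row to get
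$\ell[q^g]=0$, and take $\lambda=0$.

With these choices, $[\Theta^g_\lambda]$ is a product of $2n-4$ classes in
$F^1$. The datum of Proposition \ref{derham} therefore admits the levels
$$
s=1,\qquad (s_1,s_2,s_3)=(1,1,0),\qquad s'=2n-4 .
$$
They satisfy $2s+s_1+s_2+s_3+s'=2n$, which is ${\bf Bal}$. By Proposition
\ref{transfer} the Dolbeault algebra of $X$ has a nonzero Massey number, coming
from a product of type $(4,4)$. By Lemma \ref{formal} it is not formal.
\eop

\end{document}
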